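\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[An elementary bound for cellular mixing]{An elementary proof of the polynomial bound for cellular mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crippa and Schulze proved that a flow of cellular type whose velocity stays bounded in $\dot W^{s,p}$, with $s>1$, mixes a passive scalar at most polynomially fast. Both their proof and its later simplification rest on the Lusin--Lipschitz estimate for flows of Sobolev vector fields. We give a short proof which only inserts one test function in the continuity equation and applies the Poincar\'e inequality in each cell. It covers all $s>1$ and $1\le p\le\infty$, gives an explicit constant, and improves the exponent for the functional mixing scale from $2/(s-1)$ to $1/(s-1)$.
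\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cQ=(-\frac12,\frac12)^2$ and let $u$ be a time-dependent, divergence-free velocity field which vanishes outside $\cQ$. A bounded tracer $\rho$ of zero mean, also vanishing outside $\cQ$, is stirred by $u$ according to the continuity equation
\begin{equation}\label{CE}
\partial_t\rho+\operatorname{div}(u\rho)=0 .
\end{equation}
The progress of the stirring is usually recorded by the \emph{geometric mixing scale} $\cG(\rho)$, which goes back to Bressan \cite{Bressan}, or by the \emph{functional mixing scale} $\|\rho\|_{\dot H^{-1}}$. One asks how fast they can decay when a given norm of $u$ stays bounded.

\medskip

For a bound on the kinetic energy, Lin, Thiffeault and Doering \cite[Section~3]{LTD} showed by one integration by parts that the functional scale decreases at most linearly in time. This does not exclude perfect mixing in finite time. For a bound in $\dot W^{1,p}$ with $p>1$ the decay is at most exponential, by work of Crippa and De Lellis \cite{CDL} for the geometric scale, and of Iyer, Kiselev and Xu \cite{IKX} and Seis \cite{Seis} for the functional one. These results lie much deeper. They stem from the regularity estimates for Lagrangian flows in \cite{CDL}, and their analogue for $p=1$ has recently been disproved \cite{BC}.

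\medskip

The exponential rate is attained in the examples of Yao and Zlato\v s \cite{YZ} and of Alberti, Crippa and Mazzucato \cite{ACM}. These examples are \emph{cellular}: during the $n$-th step, from time $T_n$ to time $T_{n+1}$, the motion is confined to the cells of a grid of mesh $\lambda^n$. Crippa and Schulze \cite{CS1} proved that such flows mix only polynomially fast under a \emph{palenstrophy} constraint, that is, a bound in $\dot W^{s,p}$ with $s>1$. Non-cellular flows can still mix exponentially for certain $s,p>1$, as Elgindi and Zlato\v s showed \cite{EZ}.

\medskip

The proof in \cite{CS1} bounds the cost $\int\|\nabla u\|_{L^p}\,dt$ of a step from below. It uses the Lusin--Lipschitz estimate of \cite{CDL}, together with a counting argument which finds two separating trajectories outside the exceptional set of that estimate. In \cite{CS2} the same authors streamline the argument and exclude exponential mixing for a wider class of flows, again by these two tools. We know of no earlier proof that avoids the estimates of \cite{CDL}. Here we prove the theorem of \cite{CS1}, in a slightly stronger form, without using trajectories at all.

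\medskip

\noindent\textbf{Main Result.} If $(u,\rho)$ is of cellular type and $u\in L^\infty_t(\dot W^{s,p})$ with $s>1$ and $1\le p\le\infty$, then
\[
\cG(\rho(T_n,\cdot))\ge C\,T_n^{-\frac1{s-1}}
\qquad\text{and}\qquad
\|\rho(T_n,\cdot)\|_{\dot H^{-1}}\ge C\,T_n^{-\frac1{s-1}}
\qquad\text{for all } n\ge1 .
\]

The idea is to measure the cost by $u$ itself instead of $\nabla u$. In cells of side $h$ the tracer has to travel a distance of order $h$. The velocity vanishes on the boundary of every cell, so its average size is at most of order $h^s$. The journey therefore takes a time of order at least $h^{1-s}$.

\medskip

Our cost estimate is the energy bound of \cite{LTD}, written for a fixed Lipschitz test function. The new point is that this bound suffices once it is applied at the scale of the cells. From \cite{CS1,CS2} we keep the scheme of a minimal cost followed by scaling, the grouping of several steps, the use of the Poincar\'e inequality in each cell, and the shrinking of an unmixed ball in each cell. Testing the tracer against a cutoff of an unmixed ball is also familiar from \cite{IKX,YZ,CS1}. No result of these papers is used in the proof. We do not recover the theorem of \cite{CS2} for their wider class, in which the tracer may be mixed far below the size of the cells.

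\medskip

Sections \ref{s:def} and \ref{s:cell} recall the setting of \cite{CS1}. In Section \ref{s:main} we state the Main Theorem and deduce it from two estimates, which are proved in Sections \ref{s:cost} and \ref{s:scaling}. The test function is built in Appendix \ref{s:app}.

\section{Mixing scales and tilings}\label{s:def}

An accuracy $\kappa\in(0,1)$ is fixed throughout.

\begin{definition}[Geometric mixing scale]
For a bounded function $\rho\not\equiv0$, we let $\cG(\rho)$ be the infimum of the radii $\epsilon>0$ for which
\begin{equation}\label{geo}
\frac1{\pi\epsilon^2}\left|\int_{B(x,\epsilon)}\rho\,dy\right|\le\kappa\|\rho\|_\infty\qquad\text{for all }x\in\R^2 .
\end{equation}
\end{definition}

\begin{definition}[Functional mixing scale]
We set
\[
\|\rho\|_{\dot H^{-1}}=\sup\left\{\int_{\R^2}\rho\,\xi\,dx\;:\;\|\nabla\xi\|_{L^2(\R^2)}\le1\right\}.
\]
\end{definition}

\begin{definition}[Tiling]
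If $1/h$ is a positive integer, $\cT_h$ is the family of the $h^{-2}$ open squares of side $h$ into which the regular grid divides $\cQ$. The center of a tile $Q$ is denoted by $x_Q$.
\end{definition}

Write $s=k+r$ with $k$ an integer and $0\le r<1$. As in \cite{CS1}, the space $\dot W^{s,p}$ is taken over the whole plane. It consists of the $v\in W^{k,p}_{\rm loc}(\R^2)$ for which the following seminorm is finite: $\|v\|_{\dot W^{s,p}}=\|\nabla^kv\|_{L^p}$ if $r=0$, and
\[
\|v\|_{\dot W^{s,p}}^p=\iint_{\R^2\times\R^2}\frac{|\nabla^kv(x)-\nabla^kv(y)|^p}{|x-y|^{2+rp}}\,dx\,dy
\]
if $r>0$ and $p<\infty$. For $r>0$ and $p=\infty$ it is the $r$-H\"older seminorm of $\nabla^kv$.

Solutions of \eqref{CE} are bounded distributional solutions, taken weakly continuous in time. Thus
\begin{equation}\label{weak}
\int\rho(t_2,\cdot)\,\xi\,dx-\int\rho(t_1,\cdot)\,\xi\,dx=\int_{t_1}^{t_2}\!\!\int\rho\,u\cdot\nabla\xi\,dx\,dt
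\end{equation}
for $t_1<t_2$ and $\xi\in C_c^\infty(\R^2)$. Since $\rho u$ is locally integrable, mollification extends \eqref{weak} to Lipschitz functions $\xi$ with compact support.

\section{Flows of cellular type}\label{s:cell}

We recall the definitions of \cite[Section~4]{CS1}, allowing also $p=1$. Fix $\lambda$ with $1/\lambda\in\{2,3,\dots\}$, and parameters $a>0$, $0<\theta\le\frac12$, $0<\bar s<1$, $s>1$ and $1\le p\le\infty$. Given $\tau>0$, the time steps are
\[
T_0=0,\qquad T_n=1+\tau+\dots+\tau^{n-1}\quad(n\ge1).
\]

\begin{definition}[Characteristic length scale]
For $A\subset\cQ$ of positive measure, $LS_\cQ(A)$ is the supremum of the radii of the balls $B\subset\cQ$ such that
\[
|B\setminus A|<\tfrac12(1-\kappa)\,\bar s\,|B| .
\]
\end{definition}

\begin{definition}[Building block]
A building block is a solution $(u_0,\rho_0)$ of \eqref{CE} for $0\le t\le1$ with these properties:
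\begin{itemize}
\item[(i)] $u_0\in L^\infty_t(\dot W^{s,p})$ is divergence free and vanishes on $\partial\cQ$ and outside $\cQ$;
\item[(ii)] $\rho_0(0,\cdot)$ equals $1$ on a set $A\subset\cQ$ with $|A|=\theta$ and $LS_\cQ(A)\ge a$, and on $\cQ\setminus A$ it equals the constant $-\theta/(1-\theta)\in[-1,0)$ which makes its mean zero;
\item[(iii)] $\rho_0(1,\cdot)$ has zero mean on each tile of $\cT_\lambda$.
\end{itemize}
\end{definition}

\begin{definition}[Cellular type]\label{celltype}
A solution $(u,\rho)$ of \eqref{CE} is of $(\lambda,a,p,\theta,s)$-cellular type if for each $n\ge0$ and each $Q\in\cT_{\lambda^n}$ there is a building block $(u_0,\rho_0)$ such that, for $T_n\le t<T_{n+1}$ and $x\in Q$,
\[
u(t,x)=\frac{\lambda^n}{\tau^n}\,u_0\!\left(\frac{t-T_n}{\tau^n},\frac{x-x_Q}{\lambda^n}\right),
\qquad
\rho(t,x)=\rho_0\!\left(\frac{t-T_n}{\tau^n},\frac{x-x_Q}{\lambda^n}\right).
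\]
\end{definition}

\begin{remark}
Write $\rho_n=\rho(T_n,\cdot)$. We use only the following consequences of the definition, valid for all $n\ge0$ and $Q\in\cT_{\lambda^n}$.
\begin{itemize}
\item[(P1)] For a.e.\ $t\in[T_n,T_{n+1})$, the field $\mathbf 1_Q\,u(t,\cdot)$ belongs to $W^{k,p}(\R^2)$.
\item[(P2)] $\|\rho_n\|_\infty=1$ and $\int_Q\rho_n=0$.
\item[(P3)] There is a ball $B_Q\subset Q$ of radius at least $a\lambda^n/2$ with $\int_{B_Q}(1-\rho_n)<(1-\kappa)\,\bar s\,|B_Q|$.
\end{itemize}
Indeed, (P1) follows from (i), since $\mathbf 1_Q\,u$ is a rescaled copy of $u_0$. Properties (P2) and (P3) follow from (ii), since $1-\rho_0(0,\cdot)$ vanishes on $A$ and is at most $2$ elsewhere.
\end{remark}

The next lemma says that at time $T_n$ the tracer is still unmixed at scale $\lambda^n$. Its short proof is in Appendix \ref{s:app}. We set
\[
\gamma=\frac\pi8\,\kappa\,\bar s\,(1-\sqrt{\bar s}\,)\,a^3 .
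\]

\begin{lemma}\label{l:test}
Let $(u,\rho)$ be of cellular type and let $n\ge0$. Then
\begin{itemize}
\item[(i)] $\cG(\rho_n)\ge\gamma\lambda^n$;
\item[(ii)] there is a $1$-Lipschitz function $\xi$, vanishing outside $\cQ$, with $\int\rho_n\,\xi\ge\gamma\lambda^n$. In particular $\|\rho_n\|_{\dot H^{-1}}\ge\gamma\lambda^n$.
\end{itemize}
\end{lemma}

\section{Main result and structure of the proof}\label{s:main}

\begin{mainthm}
Let $s>1$ and $1\le p\le\infty$. Let $(u,\rho)$ be of $(\lambda,a,p,\theta,s)$-cellular type, with $u\in L_t^\infty(\dot W^{s,p})$. Then $\tau\ge\lambda^{1-s}$, and for every $n\ge1$
\begin{equation}\label{main}
\cG(\rho(T_n,\cdot))\ge\gamma\lambda\,T_n^{-\frac1{s-1}}
\qquad\text{and}\qquad
\|\rho(T_n,\cdot)\|_{\dot H^{-1}}\ge\gamma\lambda\,T_n^{-\frac1{s-1}} .
\end{equation}
\end{mainthm}

\begin{remark}[comparison and sharpness]
The Main Theorem of \cite{CS1} is stated for $p>1$ and has $T_n^{-2/(s-1)}$ in the second inequality. It follows from \eqref{main} because $T_n\ge1$. As in \cite{CS1}, the constant does not depend on $u$, $\tau$, $p$ or $\theta$. The exponent $1/(s-1)$ matches the upper bounds for both scales in \cite[Appendix~B]{CS1}. The improvement comes from using a ball in every tile. A lower bound of order $\lambda^n$ for both scales is also stated and used in \cite{CS2}.
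\end{remark}

\begin{proof}[Proof of the Main Theorem]
Fix an integer $l\ge1$ with $\lambda^l\le\gamma/2$. We rely on two estimates, valid for every $n\ge0$.
\begin{itemize}
\item[(i)] \emph{Minimal cost} (Section \ref{s:cost}):
\begin{equation}\label{cost}
\int_{T_n}^{T_{n+l}}\|(\rho u)(t,\cdot)\|_{L^1}\,dt\ge\frac\gamma2\,\lambda^n .
\end{equation}
\item[(ii)] \emph{Scaling} (Section \ref{s:scaling}):
\begin{equation}\label{slow}
\|u(t,\cdot)\|_{L^1}\le3\lambda^{ns}\,\|u(t,\cdot)\|_{\dot W^{s,p}}\qquad\text{for a.e. }t\in[T_n,T_{n+1}) .
\end{equation}
\end{itemize}
Let $M=\|\rho\|_{L^\infty_{t,x}}\|u\|_{L^\infty_t(\dot W^{s,p})}$. Inserting \eqref{slow} for the steps $n,\dots,n+l-1$ into \eqref{cost} gives
\begin{equation}\label{key}
\frac\gamma2\,\lambda^n\le3M\lambda^{ns}\,(T_{n+l}-T_n).
\end{equation}
Since $T_{n+l}-T_n=\tau^nT_l$, this reads $\gamma\le6MT_l\,(\tau\lambda^{s-1})^n$. It holds for all $n$, so $\tau\lambda^{s-1}\ge1$. Hence, for $n\ge1$,
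\[
T_n\ge\tau^{n-1}\ge\lambda^{-(n-1)(s-1)},\qquad\text{and so}\qquad\lambda^n\ge\lambda\,T_n^{-\frac1{s-1}} .
\]
Lemma \ref{l:test} now yields \eqref{main}.
\end{proof}

\begin{remark}[arbitrary time steps]
Inequality \eqref{key} does not use the form of $T_n$. It holds for any increasing sequence with $T_0=0$, if $\tau^n$ is replaced by $T_{n+1}-T_n$ in Definition \ref{celltype}. In that case it shows that both mixing scales of $\rho_n$ are at least $\gamma\lambda^l\,(6MT_n/\gamma)^{-1/(s-1)}$ for $n\ge l$.
\end{remark}

\section{Minimal cost of a group of steps}\label{s:cost}

\begin{proof}[Proof of \eqref{cost}]
Let $\xi$ be the function given by Lemma \ref{l:test}(ii) at time $T_n$. By (P2), the function $\rho_{n+l}$ is bounded by $1$ and has zero mean on the tiles of side $\lambda^{n+l}$. As $\xi$ is $1$-Lipschitz and $|\cQ|=1$,
\[
\int\rho_{n+l}\,\xi\,dx=\sum_{Q\in\cT_{\lambda^{n+l}}}\int_Q\rho_{n+l}\,\bigl(\xi-\xi(x_Q)\bigr)\,dx\le\lambda^{n+l}\le\frac\gamma2\,\lambda^n .
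\]
On the other hand $\int\rho_n\,\xi\ge\gamma\lambda^n$. Therefore \eqref{weak} and $|\nabla\xi|\le1$ give
\[
\frac\gamma2\,\lambda^n\le\int(\rho_n-\rho_{n+l})\,\xi\,dx=-\int_{T_n}^{T_{n+l}}\!\!\int\rho\,u\cdot\nabla\xi\,dx\,dt\le\int_{T_n}^{T_{n+l}}\|(\rho u)(t,\cdot)\|_{L^1}\,dt .\qedhere
\]
\end{proof}

\section{Scaling of the velocity}\label{s:scaling}

\begin{proof}[Proof of \eqref{slow}]
Put $h=\lambda^n$ and $v=u(t,\cdot)$, and let $Q\in\cT_h$. If $f\in W^{1,p}(\R^2)$ vanishes outside $Q$, integration along horizontal lines gives $\|f\|_{L^p}\le h\|\partial_1f\|_{L^p}$. By (P1) we may apply this $k$ times, starting from $\mathbf 1_Qv$. We obtain $\|v\|_{L^p(Q)}\le h^k\|\nabla^kv\|_{L^p(Q)}$ for each tile, and hence
\begin{equation}\label{integer}
\|v\|_{L^1(\cQ)}\le\|v\|_{L^p(\cQ)}\le h^k\|\nabla^kv\|_{L^p(\cQ)} .
\end{equation}
This proves \eqref{slow} when $s=k$.

Let now $s=k+r$ with $0<r<1$. The function $g=\nabla^kv$ has zero mean on $Q$, because $\int_Qg=\int_{\R^2}\nabla^k(\mathbf 1_Qv)=0$ by (P1). Thus
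\[
|g(x)|\le h^{-2}\int_Q|g(x)-g(y)|\,dy\qquad\text{for a.e. }x\in Q .
\]
Points of $Q$ satisfy $|x-y|\le\sqrt2\,h$. For $p=\infty$ this gives $|g|\le(\sqrt2\,h)^r\|v\|_{\dot W^{s,\infty}}$ on $Q$. For $p<\infty$, Jensen's inequality gives
\[
\int_Q|g|^p\,dx\le2(\sqrt2\,h)^{rp}\iint_{Q\times Q}\frac{|g(x)-g(y)|^p}{|x-y|^{2+rp}}\,dx\,dy ,
\]
and we sum over the tiles. In both cases $\|g\|_{L^p(\cQ)}\le3h^r\|v\|_{\dot W^{s,p}}$. Together with \eqref{integer}, this is \eqref{slow}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:test}}\label{s:app}

\begin{proof}
Let $V$ be the union of the disjoint balls $B_Q$, $Q\in\cT_{\lambda^n}$, from (P3). Let $U$ be the union of the concentric balls with radii multiplied by $\sqrt{\bar s}$. There are $\lambda^{-2n}$ tiles, so
\[
1\ge|U|=\bar s\,|V|\ge\frac\pi4\,\bar s\,a^2 .
\]
Set $\delta=\frac12(1-\sqrt{\bar s}\,)\,a\lambda^n$, and note that $\delta\ge\kappa|U|\delta\ge\gamma\lambda^n$. For $0<\epsilon\le\delta$ define
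\[
\varphi_\epsilon(y)=\frac{|U\cap B(y,\epsilon)|}{\pi\epsilon^2}.
\]
Then $\int\varphi_\epsilon=|U|$. Moreover $0\le\varphi_\epsilon\le\mathbf 1_V$, because each radius was reduced by at least $\delta$. Since $1-\rho_n\ge0$, property (P3) gives
\[
\int(1-\rho_n)\,\varphi_\epsilon\le\int_V(1-\rho_n)<(1-\kappa)\,\bar s\,|V|=(1-\kappa)|U| .
\]
By Fubini's theorem we conclude that
\begin{equation}\label{unmixed}
\int_U\left(\frac1{\pi\epsilon^2}\int_{B(x,\epsilon)}\rho_n\,dy\right)dx=\int\rho_n\,\varphi_\epsilon>\kappa|U| .
\end{equation}

(i) By \eqref{unmixed}, for every $\epsilon\le\delta$ condition \eqref{geo} fails at some $x\in U$. Hence $\cG(\rho_n)\ge\delta\ge\gamma\lambda^n$.

(ii) Take $\xi=\delta\varphi_\delta$. It vanishes outside $\cQ$, and $\int\rho_n\,\xi>\kappa|U|\delta\ge\gamma\lambda^n$ by \eqref{unmixed}. Slicing by lines parallel to $y-z$ shows that $|B(y,\delta)\setminus B(z,\delta)|\le2\delta|y-z|$. Therefore
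\[
\xi(y)-\xi(z)\le\frac{|B(y,\delta)\setminus B(z,\delta)|}{\pi\delta}\le|y-z| ,
\]
so $\xi$ is $1$-Lipschitz. Finally $\|\nabla\xi\|_{L^2}\le|\cQ|^{1/2}=1$, which gives the bound on $\|\rho_n\|_{\dot H^{-1}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM} G. Alberti, G. Crippa and A. L. Mazzucato, \emph{Exponential self-similar mixing by incompressible flows}, J. Amer. Math. Soc. \textbf{32} (2019), 445--490.

\bibitem{BC} A. Bou-Rabee and W. Cooperman, \emph{Superexponential mixing with shears and rotations}, preprint (2026), arXiv:2612.03858.

\bibitem{Bressan} A. Bressan, \emph{A lemma and a conjecture on the cost of rearrangements}, Rend. Sem. Mat. Univ. Padova \textbf{110} (2003), 97--102.

\bibitem{CDL} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. \textbf{616} (2008), 15--46.

\bibitem{CS1} G. Crippa and C. Schulze, \emph{Cellular mixing with bounded palenstrophy}, Math. Models Methods Appl. Sci. \textbf{27} (2017), 2297--2320; arXiv:1707.01352.

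\bibitem{CS2} G. Crippa and C. Schulze, \emph{Sub-exponential mixing of generalized cellular flows with bounded palenstrophy}, Math. Eng. \textbf{5} (2023); arXiv:2108.05578.

\bibitem{EZ} T. M. Elgindi and A. Zlato\v s, \emph{Universal mixers in all dimensions}, Adv. Math. \textbf{356} (2019), 106807.

\bibitem{IKX} G. Iyer, A. Kiselev and X. Xu, \emph{Lower bounds on the mix norm of passive scalars advected by incompressible enstrophy-constrained flows}, Nonlinearity \textbf{27} (2014), 973--985.

\bibitem{LTD} Z. Lin, J.-L. Thiffeault and C. R. Doering, \emph{Optimal stirring strategies for passive scalar mixing}, J. Fluid Mech. \textbf{675} (2011), 465--476.

\bibitem{Seis} C. Seis, \emph{Maximal mixing by incompressible fluid flows}, Nonlinearity \textbf{26} (2013), 3279--3289.

\bibitem{YZ} Y. Yao and A. Zlato\v s, \emph{Mixing and un-mixing by incompressible flows}, J. Eur. Math. Soc. \textbf{19} (2017), 1911--1948.

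\end{thebibliography}

\end{document}
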